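\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\KL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Strong Fermat -- Catalan]
{A Theorem of Kummer Type for the Strong Fermat -- Catalan Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q\ge5$ be primes. We prove that $(x^p+y^p)/(x+y)=p^ez^q$ has only
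trivial coprime solutions if $q\neq p$, $q\nmid h_{pq}^-$ and
$q<\max\{p,p(p-7)/12\}$, and also if $q=p\ge7$ is regular. The proofs combine
cyclotomy with a descent on Jacobians. They extend in part to totally real
fields.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $p,q\ge5$ be primes. Every coprime solution of the Fermat -- Catalan
equation
\begin{equation}\label{FC}
x^p+y^p=z^q
\end{equation}
gives, with a new value of $z$, a solution of the \emph{strong} Fermat --
Catalan equation
\begin{equation}\label{SFC}
\frac{x^p+y^p}{x+y}=p^ez^q,\qquad x,y,z\in\Z,\quad (x,y)=1,\quad e\in\{0,1\}.
\end{equation}
The left hand side is read as a polynomial, and nothing is assumed about the
factor $x+y$. A solution of \eqref{SFC} is \emph{trivial} if $xy(x^2-y^2)=0$.
For $y=-1$ one obtains the equation of Nagell and Ljunggren.

Write $h_m^-$ for the relative class number of the $m$-th cyclotomic field.
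Mih\u{a}ilescu \cite{Mi} studied \eqref{FC} in the range
$q<\max\{p,p(p-20)/16\}$. His Theorem 2 states that if $q\nmid h_p^-$, then
$q^2$ divides one of $x$, $y$, $x\pm y$. His Theorem 4 assumes that
$q\nmid h_{pq}^-$ and that $-1$ is a power of $p$ modulo $q$, and leaves two
possibilities. Either $a^{q-1}\equiv1 \bmod q^2$ for some
$a\in\{2,p,2^{p-1}p^p\}$, or the solution is in the \emph{Ast\'erisque} case
$p\nmid z$, $q^2\mid xy$, where he obtains lower bounds for $|x|$ and $|y|$.

Later work on \eqref{FC} relied mostly on modular forms and on Chabauty's
method; see \cite{DS}, \cite{BDF}, \cite{BCDF} and the survey \cite{RG}. Very
recently OpenAI announced a proof of Beal's conjecture (\cite{OA}, as reported
in \cite{AMP}). That conjecture covers \eqref{FC}, but it does not cover
\eqref{SFC}, which is our subject. A general non-existence statement for
\eqref{SFC} is proposed in the preprint \cite{Mi2}. As far as we know it has not
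been confirmed, and like the authors of \cite{AMP} we do not use it. Nor do we
use \cite{OA}.

We show that the class number condition of \cite{Mi} excludes all the cases
left open there, and that it does so already for \eqref{SFC}. The central
result puts no restriction on the relative size of the exponents.

\begin{theorem}\label{second}
Let $p,q\ge5$ be distinct primes with $q\nmid h_{pq}^-$. Then \eqref{SFC} has no
non-trivial solution with $q\mid xy(x^2-y^2)$.
\end{theorem}

The case distinction of \cite{Mi} holds in a somewhat larger range.

\begin{theorem}\label{first}
Let $p,q\ge5$ be distinct primes with $q\nmid h_p^-$ and
\begin{equation}\label{range}
q<\max\Bigl\{p,\frac{p(p-7)}{12}\Bigr\}.
\end{equation}
Then in any solution of \eqref{SFC} one of $x$, $y$, $x-y$, $x+y$ is divisible
by $q^2$.
\end{theorem}

Together they give our main result.

\begin{theorem}\label{main}
Let $p,q\ge5$ be distinct primes which satisfy \eqref{range} and
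$q\nmid h_{pq}^-$. Then \eqref{SFC} has only trivial solutions.
\end{theorem}

For $q=p$, the assertion that \eqref{SFC} has only trivial solutions is a
strengthening of Fermat's Last Theorem conjectured by Gras \cite{Gr}. We obtain
the analog of Kummer's theorem for it.

\begin{theorem}\label{diag}
If $p\ge7$ is a regular prime, then \eqref{SFC} with $q=p$ has only trivial
solutions.
\end{theorem}

\begin{corollary}\label{coeff}
Let $p,q$ be as in Theorem \ref{main} or Theorem \ref{diag}, and let $c\ne0$ be
an integer with no prime factor congruent to $1$ modulo $p$. Then
\[ x^p+y^p=c\,z^q \]
has no integer solution with $(x,y)=1$ and $|xy|>1$.
\end{corollary}
\begin{proof}
The positive integer $(x^p+y^p)/(x+y)$ is not divisible by $p^2$. Its prime
factors other than $p$ are congruent to $1$ modulo $p$ and do not divide $x+y$.
Hence it is $p^e$ times a $q$-th power.
\end{proof}

The case $c=1$, which is also covered by \cite{OA}, removes from
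\cite[Theorem 4]{Mi} both the condition on $p$ modulo $q$ and all the
exceptions. Finally, part of the method works over other ground fields.

\begin{theorem}\label{real}
Let $p,q\ge5$ be distinct primes with $12\lfloor q/p\rfloor+7<p$. Let $\M$ be a
totally real field of degree $d$ in which $p$ is unramified and $q$ is inert.
Assume that $-1$ is a power of $q^d$ modulo $p$, and that $q$ does not divide
the class number of $\M(\zeta_{pq})$. Then every solution of \eqref{SFC} in
integers of $\M$ with $(x,y)=(1)$ is trivial.
\end{theorem}

One expects \eqref{SFC} to have only trivial solutions for all $p,q\ge5$, and we
do not prove this. Our class number conditions, like regularity, are not known
to hold infinitely often. Outside the range \eqref{range}, the solutions with
$q\nmid xy(x^2-y^2)$ are excluded only if a finite test modulo $q$ succeeds
(Remark \ref{test}).

The idea of the proof of Theorem \ref{second} is the following. The solution is
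$q$-adically close to a trivial one, and the two define points $P,P_0$ on a
curve. In the Jacobian, $P-P_0$ is locally divisible by a high power of $q$, and
the class number condition lets us divide globally. We compute the Kummer class
of the quotient exactly, however close $P$ is to $P_0$, and find that it cannot
be global. This strategy is Selmer group Chabauty, due to McCallum \cite{Mc2} and
Stoll \cite{St}. Curves related to ours are used for individual exponents in
\cite{DS} and \cite{BDF}. Our contribution is to carry out the local
computations, and to control the local torsion, uniformly in $p$ and $q$.

\section{Cyclotomy and the Strong Equation}
\subsection{Notation}
Let $\zeta,\xi$ be primitive roots of unity of orders $p,q$. We put
$\K=\Q(\zeta)$, $\K^+=\Q(\zeta+\ov\zeta)$ and $\KL=\K(\xi)$, and write
$\sigma_i$ for the automorphism $\zeta\mapsto\zeta^i$ of $\K$. Unless the
contrary is stated, $q\neq p$. Then $\jmath_p$ is the automorphism of $\KL$ which
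inverts $\zeta$ and fixes $\xi$, and $\jmath_q$ inverts $\xi$ and fixes $\zeta$.
The cyclotomic character modulo $q$ is $\omega$. An element of an abelian group
is \emph{even} for an involution if it is fixed, and \emph{odd} if it is
inverted.

The letter $\qq$ denotes a prime of $\K$ above $q$, and also the unique prime of
$\KL$ above it. The valuation $v$ of $\ov\Q_q$ is normalized by $v(q)=1$, and
$\Tr_\qq$ is reduction modulo $\qq$ followed by the trace to $\F_q$. Since
$\K_\qq$ is unramified, it does not contain $\xi$, and an element
$\equiv1\bmod q$ is a $q$-th power in it if and only if it is
$\equiv1\bmod q^2$.

A \emph{pseudo-unit} of a number field is a non-zero element all of whose
valuations are divisible by $q$. The \emph{class} of an element is its class
modulo $q$-th powers.

\subsection{The Class Number Conditions}
Let $A$ be the $q$-part of the class group of $\KL$. If $q\nmid h_{pq}^-$, then
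$A$ is trivial by reflection \cite[Theorem 10.11]{Wa}. We shall use only two
consequences of this:
\begin{itemize}
\item[(H1)] $\jmath_p$ acts trivially on $A$;
\item[(H2)] the $\omega$-eigenspace of $\Gal(\KL/\K)$ in $A/A^q$ is trivial.
\end{itemize}
The $q$-part of the class group of $\K$ embeds in $A$, so (H1) implies
$q\nmid h_p^-$.

\begin{lemma}\label{cft}
\begin{itemize}
\item[(i)] Suppose $q\nmid h_p^-$, where $q=p$ is allowed. A pseudo-unit of $\K$
whose class is odd for complex conjugation is a root of unity times a $q$-th
power. If $q\ne p$, it is a $q$-th power.
\item[(ii)] Assume {\rm(H2)}. A pseudo-unit of $\K$ which is a $q$-th power in
every $\K_\qq$ is a $q$-th power in $\K$.
\item[(iii)] Assume {\rm(H1)}, and let $\alpha$ be a pseudo-unit of $\KL$ whose
class is odd for $\jmath_p$. Then this class is odd for $\jmath_q$. It is
trivial if every $\KL_\qq(\alpha^{1/q})/\KL_\qq$ is unramified.
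\end{itemize}
\end{lemma}
\begin{proof}
In (i) and (iii), the element generates the $q$-th power of an ideal whose ideal
class is odd and killed by $q$, hence trivial. So we may assume that it is a
unit $\varepsilon$, and then $\varepsilon/\ov\varepsilon$ is a root of unity. In
(i) this root of unity has the class of $\varepsilon^2$, which gives the claim.
In (iii) its class is odd for $\jmath_p$ and is a power of the class of $\xi$,
so it is trivial. Thus the class of $\varepsilon$ is even for
$\jmath_p\jmath_q$, and therefore odd for $\jmath_q$.

Under the local hypotheses of (ii) and (iii), the $q$-th root generates an
everywhere unramified extension of $\KL$. On its Galois group, $\Gal(\KL/\K)$
acts through $\omega$ in case (ii), and $\jmath_p$ acts by inversion in case
(iii). By class field theory the extension is trivial. In (ii) one descends to
$\K$ because $q\nmid[\KL:\K]$.
\end{proof}

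\begin{lemma}\label{pseudo}
For any solution of \eqref{SFC}, with $q=p$ allowed, the quotients
$(x+\zeta^iy)/(x+\zeta^jy)$ with $p\nmid ij$ are pseudo-units.
\end{lemma}
\begin{proof}
The numbers $x+\zeta^iy$ are conjugate, so they have the same valuation at the
prime above $p$. Away from this prime they are pairwise coprime, and their
product is $p^ez^q$.
\end{proof}

\section{The Case Distinction and Proof of Theorem \ref{first}}\label{sdist}
\subsection{A System of Congruences}
For an integer $k$ put
\[ S_k(t)=\sum_{\substack{0<|m|<q\\ m\equiv k \bmod p}}
\frac{t^{|m|-q}-t^{q-|m|}}{m}\ \in\F_q[t,t^{-1}]. \]
The next lemma is in substance due to Mih\u{a}ilescu \cite[\S6]{Mi}.

\begin{lemma}\label{system}
Suppose $q\nmid h_p^-$, and let $t=-y/x$ for a solution of \eqref{SFC} with
$q\nmid xy$. Then $S_k(t)\equiv0\bmod q$ for all $k\not\equiv0,\pm q\bmod p$.
\end{lemma}
\begin{proof}
Let $\alpha=1-\zeta t$. By Lemmata \ref{cft} and \ref{pseudo},
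$\alpha/\ov\alpha=\beta^q$ with $\beta\in\K$. If $\mathrm{Fr}$ is the Frobenius
automorphism of $\K_\qq$, then
\[ \alpha^q\,\mathrm{Fr}(\ov\alpha)\equiv\ov\alpha^{\,q}\,\mathrm{Fr}(\alpha)
\bmod q^2 . \]
Indeed, if $\alpha,\ov\alpha$ are units at $\qq$, this follows by raising
$\beta^q\equiv\mathrm{Fr}(\beta)\bmod q$ to the power $q$. Otherwise one of them
has valuation at least $q$, and both sides vanish modulo $q^2$. Put
$\varphi=(t^q-\mathrm{Fr}(t))/q$. The binomial theorem gives
\[ \alpha^q\equiv \mathrm{Fr}(\alpha)-qT\bmod q^2,\qquad
T=\varphi\zeta^q+\sum_{m=1}^{q-1}\frac{t^m\zeta^m}{m}. \]
Therefore
\[ T\cdot(1-\zeta^{-q}t^q)\equiv\varphi\zeta^q-\varphi t^q+
\sum_{m=1}^{q-1}\frac{t^m\zeta^m+t^{2q-m}\zeta^{-m}}{m} \]
is congruent to its complex conjugate modulo $q$. Subtracting the conjugate, we
get
\[ \varphi(\zeta^q-\zeta^{-q})+t^q\sum_{k=1}^{p-1}S_k(t)\zeta^k\equiv0\bmod q, \]
and $\zeta,\dots,\zeta^{p-1}$ are linearly independent modulo $q$.
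\end{proof}

The following argument streamlines the use of difference operators in \cite{Mi}.

\begin{lemma}\label{norootl}
Let $l=\lfloor q/p\rfloor$. If $p>12l+7$, then the $S_k$ with
$k\not\equiv0,\pm q\bmod p$ have no common zero in
$\ov\F_q\setminus\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Let $\nu\equiv\pm q\bmod p$ with $0<\nu<p/2$. On each of the intervals
$I_1=[1,\nu-1]$ and $I_2=[\nu+1,p-\nu-1]$, the set of integers $j$ with
$|k+jp|<q$ does not depend on $k$. Its cardinality $N$ is $2l+1$ on $I_1$. On
$I_2$ it is $2l$ if $\nu\equiv q$, and $2l+2$ if $\nu\equiv-q$. In all cases
$N<q$.

One of the two intervals has $N\ge1$ and contains at least $2N$ integers. If
$\nu\ge4l+3$, it is $I_1$. Otherwise $I_2$ contains
$p-2\nu-1\ge p-8l-5\ge4l+4$ integers, since $p\ge12l+9$. Moreover $N=0$ would
mean $l=0$ and $q=\nu\le2$.

Let $t\neq0,\pm1$ be a common zero. On the chosen interval,
\[ S_k(t)=\sum_j\frac{c_jt^k+c_j't^{-k}}{k+jp} \]
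with non-zero constants $c_j,c_j'$. After clearing denominators we obtain a
sequence $f_1(k)t^k+f_2(k)t^{-k}$, with polynomials $f_1,f_2$ of degree less
than $N$. Here $f_1\ne0$, because the poles $-jp$ are distinct modulo $q$. The
sequence satisfies the linear recurrence with characteristic polynomial
$(X-t)^N(X-t^{-1})^N$ and has $2N$ consecutive zeros. So it vanishes for all
$k\in\Z$. Comparing $k$ with $k+q$ gives $(t^{2q}-1)f_1(k)=0$ for all $k$. As
$t^2\neq1$ and $\deg f_1<q$, this is a contradiction.
\end{proof}

\subsection{The Three Cases}
Suppose that $q\mid xy(x^2-y^2)$; here $q=p$ is allowed. After exchanging $x$
and $y$ if necessary, we are in one of the cases of Table 1, which defines a
rational number $\epsilon\equiv0\bmod q$ and numbers $\theta_i\in\K$ for
$p\nmid i$.

\begin{table}[ht]
\caption{The three Cases}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
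\hline
 & {\bf A} ($q\mid x-y$) & {\bf B} ($q\mid y$) & {\bf C} ($q\mid x+y$)\\
\hline
$\epsilon$ & $(x-y)/(x+y)$ & $y/x$ & $(x+y)/(x-y)$\\
$\theta_i$ & $(1-\zeta^i)/(1+\zeta^i)$ & $\zeta^i$ & $(1+\zeta^i)/(1-\zeta^i)$\\
\hline
\end{tabular}
\end{table}

In each case $\ov\theta_i=\theta_{-i}$. The $\theta_i$ all generate the same
fractional ideal, and so do the differences $\theta_i-\theta_j$ with
$i\not\equiv j$. Both ideals are prime to $q$ if $q\ne p$. By Lemma \ref{pseudo}
and the identity $2(x+\zeta^iy)=(x+y)(1+\zeta^i)+(x-y)(1-\zeta^i)$,
\begin{equation}\label{quot}
(1+\theta_i\epsilon)/(1+\theta_j\epsilon)\quad\hbox{is a pseudo-unit.}
\end{equation}
If $q\ne p$ and $q\nmid h_p^-$, then the quotient with $(i,j)=(1,-1)$ is a
$q$-th power by Lemma \ref{cft}(i). It is congruent to
$1+(\theta_1-\theta_{-1})\epsilon$ modulo $q^2$, and therefore
\begin{equation}\label{qsq}
\epsilon\equiv0\bmod q^2.
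\end{equation}

\subsection{Proof of Theorem \ref{first}}
The inequality \eqref{range} implies $p>12\lfloor q/p\rfloor+7$, except for
$(p,q)=(7,5)$. For that pair, $S_3(t)=(t-t^{-1})/4$ for $t\in\F_5^\times$. So
Lemmata \ref{system} and \ref{norootl} show that $q\mid xy(x^2-y^2)$, and
\eqref{qsq} completes the proof. \qed

\section{Division in Jacobians}
In this section $q=p$ is allowed. Curves are smooth, projective and
geometrically irreducible, and $J$ is the Jacobian of the curve $C$.

\subsection{Curves of Fermat Type}
Let $l_1,\dots,l_m$, with $m\ge3$, be binary linear forms over a number field
$k$. Assume that their pairwise determinants are non-zero and all generate the
same fractional ideal. The equations
\begin{equation}\label{fermat}
X_i^q=l_i(S,T),\qquad i=1,\dots,m,
\end{equation}
define, after elimination of $S$ and $T$, a curve
$\mathcal F\subset\PP^{m-1}$. We say that $C/k$ is \emph{of Fermat type} if it is
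dominated over $k$ by such a curve. The following is well known; compare
\cite{AI}.

\begin{lemma}\label{type}
If $C/k$ is of Fermat type, then $J$ has good reduction outside $q$, and the
absolute Galois group of $k(\xi)$ acts on $J[q^\infty]$ through a pro-$q$ group.
\end{lemma}
\begin{proof}
Both properties pass to isogeny factors, so let $C=\mathcal F$. This curve is
defined by $m-2$ integral linear relations among the $X_i^q$, all of whose
maximal minors are units. In any characteristic at most one coordinate vanishes
at a point. By the Jacobian criterion the model is smooth outside $q$.

Let $V$ be the projective line without the zeros of the $l_i$, and let $\Gamma$
be its geometric pro-$q$ fundamental group. The Frattini quotient of $\Gamma$ is
$\mu_q^{m-1}$, and the corresponding covering is $\mathcal F$. The group
$\pi_1(V_{k(\xi)})$ acts on $\Gamma$ by conjugation, trivially on the Frattini
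quotient, and hence through a pro-$q$ group. The Tate module of $J$ is a
quotient of the Frattini subgroup, and its Galois action is induced by this
conjugation.
\end{proof}

\subsection{Discs}
Let $F/\Q_q$ be finite, $C/F$ a curve and $P_0\in C(F)$. Let $s\in F(C)$ and
$v_0\in\Q$. Suppose that $s:C\to\PP^1$ has an analytic section over
$\{v(s)>v_0\}$, defined over $F$ and sending $0$ to $P_0$. We call its image
$D\subset C(\ov F)$ the \emph{disc} $v(s)>v_0$.

Let $U$ be the group of functions $h\in\ov F(C)$ which have no zero or pole on
$D$ and satisfy $h(P_0)=1$. By the theory of Newton polygons,
$h=1+\sum_{i\ge1}a_is^i$ on $D$ with $v(a_i)+iv_0\ge0$. In particular
\begin{equation}\label{newton}
v(h(P)-1)\ge v(s(P))-v_0\qquad(h\in U,\ P\in D).
\end{equation}
Let $U_n\subset U$ consist of the functions whose divisor is divisible by $q^n$,
and for $h\in U_n$ let $[h]_n\in J[q^n]$ be the class of $q^{-n}\dv h$. Any
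divisor can be moved off $D$ by means of the functions $s-c$. Hence
$h\mapsto[h]_n$ induces an isomorphism $U_n/U^{q^n}\cong J[q^n]$.

We recall the Kummer theory of unramified abelian coverings (see
\cite[\S9]{Mil}). The pull-back of multiplication by $q^n$ along
$P\mapsto P-P_0$ is the maximal unramified abelian covering of $C_{\ov F}$ of
exponent $q^n$. On it, each $h\in U_n$ has a unique $q^n$-th root with value $1$
at the origin. Given $P\in D\cap C(F)$ and $R\in J(\ov F)$ with $q^nR=P-P_0$, let
$\Phi_R(h)$ be the value of this root at $R$. Then
\begin{equation}\label{weil}
\Phi_{R+t}(h)=\langle t,[h]_n\rangle_n\,\Phi_R(h)\qquad(t\in J[q^n]),
\end{equation}
where $\langle\ ,\ \rangle_n$ is the Weil pairing. This pairing is perfect. So
$R\mapsto\Phi_R$ is a Galois equivariant bijection onto the set of homomorphisms
\begin{equation}\label{homs}
\Phi:U_n\to\ov F^\times\quad\hbox{with}\quad \Phi(f^{q^n})=f(P)\
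\hbox{ for all }f\in U.
\end{equation}
If $q^{n+1}R=P-P_0$, then $\Phi_R(h^q)=\Phi_{qR}(h)$ for $h\in U_n$.

Over any field $k$ of characteristic zero, let $g\in k(C)$ have divisor
divisible by $q$, and let $[g]_1\in J[q]$ be the class of $q^{-1}\dv g$. We
define
\[ \delta_g:J(k)\to H^1(k,\mu_q)=k^\times/k^{\times q} \]
by sending $Q$ to the cocycle $\sigma\mapsto\langle\sigma R-R,[g]_1\rangle_1$,
where $qR=Q$. For a curve of Fermat type over a number field, this cocycle is
unramified outside $q$. So the valuations of $\delta_g(Q)$ outside $q$ are
divisible by $q$.

If $v(c-1)>n+\frac1{q-1}$, we write $c^{1/q^n}=\exp(q^{-n}\log c)$.

\begin{proposition}\label{divide}
Let $n\ge0$, and let $P\in D\cap C(F)$ satisfy $v(s(P))-v_0>n+\frac1{q-1}$. There
is a point $Q\in J(F)$ with $q^nQ=P-P_0$ such that
\[ \delta_g(Q)=\bigl(g(P)/g(P_0)\bigr)^{1/q^n} \]
for every $g\in F(C)$ whose divisor is divisible by $q$ and disjoint from $D$.
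\end{proposition}
\begin{proof}
By \eqref{newton}, the map $h\mapsto h(P)^{1/q^n}$ is a Galois equivariant
homomorphism on all of $U$. Its restriction to $U_n$ satisfies \eqref{homs}, so
it equals $\Phi_Q$ for a point $Q\in J(F)$.

We may assume $g(P_0)=1$. Choose $h\in U_{n+1}$ with $q^n[h]_{n+1}=[g]_1$, so
that $h=gf^q$ with $f\in U$. For $R$ with $qR=Q$, put
\[ \beta(R)=\Phi_R(h)/f(P)^{1/q^n}. \]
Since $\Phi_R(h)^q=\Phi_Q(h)=h(P)^{1/q^n}$, we have $\beta(R)^q=g(P)^{1/q^n}$. If
$(h',f')$ is another choice, then $f'/f\in U_n$ and
$\Phi_R(h'/h)=\Phi_Q(f'/f)$. So $\beta(R)$ does not depend on the choice, and
therefore $\sigma\beta(R)=\beta(\sigma R)$ for $\sigma\in\Gal(\ov F/F)$. By
\eqref{weil},
\[ \sigma\beta(R)/\beta(R)=\langle\sigma R-R,[h]_{n+1}\rangle_{n+1}
=\langle\sigma R-R,[g]_1\rangle_1 . \qedhere \]
\end{proof}

\section{Descent on Fermat Quotients}\label{squot}
When the primes above $q$ split in $\K/\K^+$, local torsion points interfere
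with the comparison of local and global division. We shall then use curves with
complex multiplication, whose torsion can be controlled.

Let $\eta$ be a unit of $\K^+$, let $a,b$ be positive integers with
$q\nmid ab(a+b)$, and let $C/\K^+$ be the curve
\begin{equation}\label{cab}
u^a(1-u)^b=\eta\,w^q .
\end{equation}
We recall some standard facts (see \cite{Mc1}, \cite{Sc}). The genus is
$(q-1)/2$. Pull-back by $w\mapsto\xi w$ defines an action of $\Z[\xi]$ on $J$,
and the Tate module is free of rank one over $\Z_q[\xi]$. We write $\pi$ for the
endomorphism $\xi-1$ and $\lambda$ for the number $\xi-1$. The group $J[\pi]$ has
order $q$ and is generated by the $\K^+$-rational class $E$ of $q^{-1}\dv u$. For
any field $k\supset\K^+(\xi)$, the Kummer map
\[ \delta:J(k)/\pi J(k)\hookrightarrow H^1(k,J[\pi])\cong k^\times/k^{\times q} \]
is given by evaluating $u$ on $k$-rational divisors which avoid $u=0,1,\infty$.

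In particular $\delta$ commutes with $\jmath_p$ and $\jmath_q$. At any algebraic
point of \eqref{cab} with $u\neq0,1,\infty$, the number $u$ is a pseudo-unit of
the field of definition, and norms of pseudo-units are pseudo-units. Thus
$\delta(J(\KL))$ consists of classes of pseudo-units.

\subsection{Local Torsion}
The next lemma is related to results of Greenberg \cite{Gre} for $\eta=1$.

\begin{lemma}\label{torsion}
If $t\in J(\KL_\qq)$ has $q$-power order, then $\delta(t)$ is even for
$\jmath_q$.
\end{lemma}
\begin{proof}
The absolute Galois group of $\KL_\qq$ acts on the Tate module through a
character $\Psi$ with values in $\Z_q[\xi]^\times$. The $q$-power torsion of
$J(\KL_\qq)$ is $J[\pi^m]$, where $m\ge1$ is maximal with
$\Psi\equiv1\bmod\lambda^m$.

We first show that $m\le q-2$. Let $\tau_k$ be the automorphism
$\xi\mapsto\xi^k$, and $N$ the norm from $\KL_\qq$ to $\Q_q(\xi)$. By the theory
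of complex multiplication \cite[\S7]{ST}, there is a set
$H\subset\F_q^\times$, containing exactly one element of each pair $\pm k$, with
the following property. On the image of a unit $c\in\KL_\qq$ under the suitably
normalized reciprocity map, $\Psi$ takes the value
\[ \varepsilon(c)\prod_{k\in H}\tau_k(Nc), \]
where $\varepsilon(c)$ is a root of unity of $\Q(\xi)$. There is a $j$ with
$2\le j\le q-2$ and $\sum_{k\in H}k^j\neq0$ in $\F_q$. Otherwise, by Fourier
inversion, the indicator function of $H$ would have the form $c_0+c_1k^{-1}$, so
it would be constant or injective, which is impossible for $q\geq5$. The
extension $\KL_\qq/\Q_q(\xi)$ is unramified, so we can choose $c$ with
$Nc=1+\lambda^j$. The product is then $\equiv1$ modulo $\lambda^j$, but not
modulo $\lambda^{j+1}$. No root of unity other than $1$ is
$\equiv1\bmod\lambda^2$. Hence $m\le j\le q-2$.

By the Weil pairing, $\Psi\ov\Psi$ is the cyclotomic character, which is
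$\equiv1\bmod\lambda^{q-1}$. If $m$ were even, we would have
$\Psi\ov\Psi-1\equiv2(\Psi-1)\bmod\lambda^{m+1}$, contradicting the maximality
of $m$. So $m$ is odd.

Now $\jmath_q$ fixes $J[\pi]$, and it conjugates $\pi$ to an element
$\equiv-\pi\bmod\pi^2$. It therefore acts on $J[\pi^m]/\pi J[\pi^m]$ by
$(-1)^{m-1}=1$. Thus $\jmath_qt-t\in\pi J(\KL_\qq)$.
\end{proof}

\subsection{An Unramified Class}
Fix $n\ge1$ and $\qq$. Let $P_0=(u_0,w_0)$ and $P=(u_0+q^{n+1}d,w_1)$ be points
of $C(\K_\qq)$, where $d$ is integral and $u_0,1-u_0$ are units. Put
\[ \ell=\frac a{u_0}-\frac b{1-u_0}. \]

\begin{proposition}\label{unram}
There is a generator $E'$ of $J[\pi]$, independent of $P$ and $P_0$, with the
following property. For some $R\in J(\ov\Q_q)$ with $q^nR=P-P_0$, we have
\[ \sigma R-R=\chi(\sigma)E'\qquad(\sigma\in\Gal(\ov\Q_q/\KL_\qq)), \]
where $\chi$ is the unramified homomorphism to $\F_q$ whose value on Frobenius
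is
\begin{equation}\label{frob}
b\,\Tr_\qq\Bigl(\frac{d^q\,\ell^{q-3}}{u_0^2(1-u_0)^2}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
For $e\in J[q^j]$ define $m(e)\in\F_q$ by $-\pi^{q-2}q^{j-1}e=m(e)E$. For each
$j\geq1$ this is an isomorphism $J[q^j]/\pi J[q^j]\cong\F_q$, invariant under
$\Gal(\ov\Q_q/\KL_\qq)$. The orthogonal complement of $\pi J[q^n]$ is $J[\pi]$.
So there is a generator $E'$ of $J[\pi]$ with
$\langle E',e\rangle_n=\xi^{m(e)}$ for all $e\in J[q^n]$.

Put $W=(u/u_0)^a((1-u)/(1-u_0))^b=1+\ell(u-u_0)+\cdots$, a power series in
$u-u_0$ with integral coefficients. Since $\xi\notin\K_\qq$, we have
$w_1/w_0=W(P)^{1/q}$.

Suppose first that $\ell\equiv0\bmod q$. Then $W^{1/q}$ converges for
$v(u-u_0)>\frac q{2(q-1)}$, and this defines a disc. As
$1-\frac q{2(q-1)}>\frac1{q-1}$, Proposition \ref{divide} gives a rational point
$R$. This agrees with \eqref{frob}, which is zero.

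Suppose from now on that $\ell$ is a unit, and let $s=w/w_0-1$. The equation
$W=(1+s)^q$ expresses $u$ as an integral power series in $(1+s)^q-1$. This
defines the disc $v(s)>0$, which is stable under $w\mapsto\xi w$. It contains
$P$, and $s(P)\equiv q^n\ell d\bmod q^{n+1}$. Let $\OO$ be the ring of integers
of $\ov\Q_q$, with maximal ideal $\mathfrak m$, and let
$\partial=w\frac{d}{dw}=(1+s)\frac d{ds}$. Then
\[ \partial\log u=qr,\qquad r=\frac{1-u}{a-(a+b)u},\qquad
\partial r\equiv0\bmod q . \]
Since $W\equiv1+s^q$, differentiation of $r$ with respect to $W$ gives
\begin{equation}\label{rexp}
r\equiv r_0+r_1s^q+\cdots\bmod q,\qquad
r_1=\frac b{u_0^2(1-u_0)^2\ell^3}.
\end{equation}

\emph{Step 1.} We claim that there is an integral $B\in\K_\qq$ with
$B^q\equiv-r_1\bmod q$ and
\begin{equation}\label{deriv}
h'(0)\equiv m([h]_1)\,\lambda B\bmod\lambda\mathfrak m\qquad(h\in U_1).
\end{equation}
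For $e=[h]_2\in J[q^2]$, the series $\phi_e=\partial\log h\in\OO[[s]]$ is well
defined modulo $q^2$. (This is Coleman's description \cite{Co} of the Hodge --
Tate map.) The map $e\mapsto\phi_e$ is additive, and
$\phi_{\pi e}(w)=\phi_e(\xi w)-\phi_e(w)$. For any $\phi\in\OO[[s]]$ we have
\begin{equation}\label{taylor}
\phi(\xi w)-\phi(w)\equiv\lambda\,\partial\phi\bmod\lambda^2 .
\end{equation}
Choose $e_0\in J[q^2]$ with $m(e_0)=1$, and put $e_1=(q/\pi)e_0$. Since
$q/\pi\equiv-\pi^{q-2}\bmod\pi^{q-1}$, we have $qe_1=E$. So $e_1$ is represented
by a function $(u/u_0)f^q$ with $f\in U$. Hence
\[ \phi_{e_1}=q(r+\psi),\qquad\psi=\partial\log f . \]
From $qe_0=\pi e_1$ and \eqref{taylor} we get
\begin{equation}\label{phi0}
\phi_{e_0}\equiv\lambda\,\partial\psi\bmod\lambda^2 .
\end{equation}
Applying $q/\pi$ to this gives
$\phi_{e_1}\equiv-\lambda^{q-1}\partial^{q-1}\psi\equiv q\,\partial^{q-1}\psi$
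modulo $\lambda^q$. Thus $r+\psi=\partial^{q-1}\psi$ in $\ov\F_q[[s]]$. On this
ring $\partial^q=\partial$, and the operator $\partial+\psi$ is the conjugate of
$\partial$ by $f$. By Jacobson's formula,
\[ \partial+\psi=(\partial+\psi)^q=\partial+\psi^q+\partial^{q-1}\psi . \]
It follows that $\psi^q=-r$ in $\ov\F_q[[s]]$. By \eqref{rexp}, the coefficient
of $s$ in $\psi$ is congruent to a number $B$ as claimed. Finally, $J[q^2]$ is
generated by $e_0$ and $\pi J[q^2]$, and $\phi_e\equiv0\bmod\lambda^2$ on
$\pi J[q^2]$ by \eqref{taylor} and \eqref{phi0}. Since $U_1=U_2U^q$, this proves
\eqref{deriv}.

\emph{Step 2.} For $h\in U_n$ write $m(h)=m([h]_n)=m([h]_1)$. By \eqref{deriv},
\[ h(P)\equiv1+q^n\lambda\,m(h)\,\ell dB\bmod q^n\lambda\mathfrak m . \]
On the other hand, for $c\in\OO$,
\[ (1+\lambda c)^{q^n}\equiv1+q^n\lambda(c-c^q)\bmod q^n\lambda\mathfrak m . \]
By Hensel's lemma, the $q^n$-th roots of $h(P)$ of the form $1+\lambda c$
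correspond bijectively, through the residue of $c$, to the solutions of
$c-c^q=m(h)\ell dB$ in $\ov\F_q$. Fix $c_0\in\ov\F_q$ with $c_0-c_0^q=\ell dB$,
and let $\Phi(h)$ be the root with residue $m(h)c_0$. This is a homomorphism. It
satisfies \eqref{homs}, because $f(P)\equiv1\bmod q$ for all $f\in U$. So
$\Phi=\Phi_R$ for some $R$.

For $\sigma\in\Gal(\ov\Q_q/\KL_\qq)$, the number $\Phi_{\sigma R}(h)$ is the root
with residue $m(h)\sigma c_0$. Put $\chi(\sigma)=\sigma c_0-c_0\in\F_q$. Then
$\Phi_{\sigma R}(h)=\xi^{m(h)\chi(\sigma)}\Phi_R(h)$, so
$\sigma R-R=\chi(\sigma)E'$ by \eqref{weil}. The homomorphism $\chi$ is
unramified, and its value on Frobenius is
$-\Tr_\qq(\ell dB)=\Tr_\qq(\ell^qd^qr_1)$. This is \eqref{frob}.
\end{proof}

\section{Case Analysis and Proof of Theorems \ref{second} and \ref{main}}
Assume (H1) and (H2), and consider a non-trivial solution of \eqref{SFC} in one
of the Cases A, B, C. Then $\epsilon\neq0$, and by \eqref{qsq}
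\[ \epsilon=q^{n+1}\epsilon_0,\qquad n\ge1,\quad v(\epsilon_0)=0 . \]
By \eqref{quot} and Lemma \ref{cft}(ii), there are $\rho_i\in\K^\times$ with
\[ (\rho_i/\rho_j)^q=(1+\theta_i\epsilon)/(1+\theta_j\epsilon). \]
In every $\K_\qq$ the $q$-th root is unique, so $\rho_i/\rho_j$ is given by the
binomial series. We derive a contradiction, distinguishing according to the
parity of the order of $q$ modulo $p$.

\subsection{Even Order}\label{seven}
Here complex conjugation fixes each $\qq$ and acts on $\K_\qq$.

\begin{proposition}\label{inert}
Let $C/\K^+$ be of Fermat type, and let $g\in\K^+(C)$ have divisor divisible by
$q$. Let $Y\in J(\K)$ and $m\geq0$, and suppose that $Y=q^mQ_\qq$ with
$Q_\qq\in J(\K_\qq)$ for every $\qq$. Then each $\delta_g(Q_\qq)$ is even for
complex conjugation.
\end{proposition}
\begin{proof}
Let $\chi_0$ be the quadratic character of $\K/\K^+$, and $J'$ the twist of $J$
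by $\chi_0$. Then $Z=Y-\ov Y$ lies in $J'(\K^+)$. By Lemma \ref{type}, the
composition factors of $J'[q]$ are characters $\chi_0\omega^j$. None of them is
trivial over $\K^+_\qq$, since there $\chi_0$ is unramified and non-trivial,
while $\omega$ is totally ramified. In particular $J'(\K_\qq^+)$ has no
$q$-torsion.

Let $G$ be the Galois group over $\K^+$ of the maximal extension of $\K$
unramified outside $q$. For a subquotient $N$ of $J'[q]$, let
$\Sigma(N)\subset H^1(G,N)$ consist of the classes which are trivial at all
primes above $q$. Since the local invariants vanish, $\Sigma$ is left exact. By
restriction, $\Sigma(\chi_0\omega^j)$ embeds in the group of homomorphisms
$A\to\F_q$ which are odd for $\jmath_p$, and this is zero by (H1). Hence
$\Sigma(J'[q])=0$.

So a point of $J'(\K^+)$ which is divisible by $q$ at every $\qq$ is divisible
by $q$ globally, and the quotient is unique locally. By induction $Z=q^mZ'$ with
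$Z'\in J'(\K^+)$, and $Z'=Q_\qq-\ov Q_\qq$ at every $\qq$. The class
$\delta_g(Z')\in\K^\times/\K^{\times q}$ is odd. Its valuations are divisible by
$q$: outside $q$ by good reduction, and at $\qq$ because it is odd. By Lemma
\ref{cft}(i) it is trivial, which is the claim.
\end{proof}

It now suffices to exhibit, in each Case, data as in the proposition with
\begin{equation}\label{bad}
\delta_g(Q_\qq)\equiv1+q\gamma\bmod q^2,\qquad
\ov\gamma=-\gamma,\quad v(\gamma)=0,
\end{equation}
since such a class is not even.

\textbf{Cases A and C.} Here $\theta_{-i}=-\theta_i$, and
$\kappa=\theta_2/\theta_1$ is a real unit. Take
\begin{equation}\label{hyper}
C:\ w^q=\frac{1-s^2}{1-\kappa^2s^2},\qquad g=\frac{1+s}{1-s}.
\end{equation}
The forms $S+(\theta_i/\theta_1)T$ with $i=\pm1,\pm2$ show that $C$ is of Fermat
type over $\K^+$. The points $P_0=(0,1)$ and
$P=(\theta_1\epsilon,\rho_1\rho_{-1}/(\rho_2\rho_{-2}))$ lie in $C(\K)$. At each
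$\qq$ the binomial series for $w$ defines the disc $v(s)>\frac q{2(q-1)}$, and
\[ v(s(P))-\frac q{2(q-1)}=n+\frac{q-2}{2(q-1)}>n+\frac1{q-1}. \]
By Proposition \ref{divide}, $P-P_0=q^nQ_\qq$, and \eqref{bad} holds with
$\gamma=2\theta_1\epsilon_0$.

\textbf{Case B.} Let $C$ be the curve \eqref{fermat} given by
\[ X_i^q=\zeta^{-i}S+\zeta^iT,\qquad i\in(\Z/p\Z)^\times . \]
The forms become real under the substitution
$S=S'+(\zeta-\ov\zeta)T'$, $T=S'-(\zeta-\ov\zeta)T'$. So $C$ is of Fermat type
over $\K^+$. On $C$ we have
\[ X_1^q+X_3^q=(\zeta+\ov\zeta)X_2^q , \]
and likewise with negative indices. The linear factors on the left have no
common zero, so the divisor of
\[ g=(X_1+X_3)/(X_{-1}+X_{-3})\in\K^+(C) \]
is divisible by $q$. Let $\zeta_1$ be the $p$-th root of unity with
$\zeta_1^q=\zeta$. The points $P_0=(\zeta_1^{-i})_i$ and
$P=(\zeta_1^{-i}\rho_{2i})_i$ lie in $C(\K)$. With $s=T/S$, the series
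$X_i=\zeta_1^{-i}(1+\zeta^{2i}s)^{1/q}$ define the disc $v(s)>\frac q{q-1}$, on
which $g$ has no zero or pole. We have $s(P)=\epsilon$ and
\[ v(s(P))-\frac q{q-1}=n-\frac1{q-1}>n-1+\frac1{q-1}. \]
Moreover
$\log(g(P)/g(P_0))\equiv q^n\epsilon_0(c-\ov c)\bmod q^{2n}$, where
\[ c=\frac{\zeta_1^{-1}\zeta^2+\zeta_1^{-3}\zeta^6}{\zeta_1^{-1}+\zeta_1^{-3}}
=\zeta^4\cdot\frac{\zeta_1^{2q-1}+\zeta_1^{1-2q}}{\zeta_1+\zeta_1^{-1}} . \]
The last fraction is real and prime to $q$, so $c-\ov c$ is prime to $q$. By
Proposition \ref{divide}, $P-P_0=q^{n-1}Q_\qq$, and \eqref{bad} holds with
$\gamma=\epsilon_0(c-\ov c)$.

\subsection{Odd Order}
We now use the curves of Section \ref{squot}.

\begin{proposition}\label{trace}
Let $i,j,k$ be distinct and non-zero modulo $p$, and put
$\alpha=\theta_i-\theta_k$, $\beta=\theta_j-\theta_k$. For integers $a,b$ let
\[ \Xi=\alpha\beta(\alpha-\beta)(a\alpha+b\beta)^{q-3}. \]
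Then $\Tr_\qq(\Xi-\ov\Xi)=0$ for every $\qq$.
\end{proposition}
\begin{proof}
The trace is a form of degree $q-3$ in $(a,b)$, and there are $q-2$ points of
$\PP^1(\F_q)$ with $ab(a+b)\ne0$. So we may assume that $a,b>0$ and
$q\nmid ab(a+b)$. Put
\[ u_0=\frac{-\beta}{\alpha-\beta},\qquad
u_1=u_0\,\frac{1+\theta_i\epsilon}{1+\theta_k\epsilon},\qquad\hbox{so that}\quad
1-u_1=(1-u_0)\,\frac{1+\theta_j\epsilon}{1+\theta_k\epsilon}. \]
Both $u_0$ and $1-u_0=\alpha/(\alpha-\beta)$ are units of $\K$. Hence
$u_0^a(1-u_0)^b=\eta w_0^q$ with a real unit $\eta$ and a $p$-th root of unity
$w_0$. On the curve \eqref{cab} we have the $\K$-rational points
$P_0=(u_0,w_0)$ and $P=(u_1,w_0\rho_i^a\rho_j^b/\rho_k^{a+b})$. Let
\[ Z=(P-P_0)-(\ov P-\ov P_0)\in J(\KL). \]
This point is odd for $\jmath_p$.

In the notation of Proposition \ref{unram} we have
$d\equiv u_0\alpha\epsilon_0$ and $\ell d\equiv(a\alpha+b\beta)\epsilon_0$ modulo
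$q$. Writing $d^q\ell^{q-3}=d^3(\ell d)^{q-3}$, we see that \eqref{frob} equals
$-b\epsilon_0\Tr_\qq(\Xi)$. For the pair $\ov P,\ov P_0$ it equals
$-b\epsilon_0\Tr_\qq(\ov\Xi)$. Thus $Z=q^nR$, where
$\sigma R-R=\chi(\sigma)E'$ and $\chi$ is unramified, with value
$-b\epsilon_0\Tr_\qq(\Xi-\ov\Xi)$ on Frobenius. Let $N=n(q-1)-1$, and write
$q^n=\varepsilon\pi^{N+1}$ with a unit $\varepsilon\in\Z[\xi]$. Then
\[ Q_\qq=\varepsilon\pi R\in J(\KL_\qq),\qquad Z=\pi^NQ_\qq , \]
and a $q$-th root of $\delta(Q_\qq)$ generates the unramified extension cut out
by $\chi$. This extension is abelian over $\K_\qq$, so $\delta(Q_\qq)$ is odd for
$\jmath_q$. We must show that $\delta(Q_\qq)$ is trivial.

Suppose that $0\le m\le N$ and $Z=\pi^mZ_m$, with $Z_m\in J(\KL)$ odd for
$\jmath_p$; this holds for $m=0$. At each $\qq$, the point
$Z_m-\pi^{N-m}Q_\qq$ is killed by $\pi^m$. Its image under $\delta$ is therefore
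even for $\jmath_q$, by Lemma \ref{torsion}. This image is also odd for
$\jmath_q$, since $\delta(Z_m)$ is odd by Lemma \ref{cft}(iii). Hence
\[ \delta(Z_m)=\delta(\pi^{N-m}Q_\qq)\quad\hbox{in }
\KL_\qq^\times/\KL_\qq^{\times q}. \]
The right hand side is trivial if $m<N$, and it gives an unramified extension if
$m=N$. By Lemma \ref{cft}(iii), $\delta(Z_m)$ is trivial. If $m=N$, we are done.
Otherwise $Z_m=\pi Z'$ with $Z'\in J(\KL)$, and $Z'+\jmath_pZ'=2t$ for some
$t\in J[\pi]$. Since $\jmath_p$ fixes $t$, the point $Z_{m+1}=Z'-t$ is odd for
$\jmath_p$, and we continue with $m+1$.
\end{proof}

We show that these trace relations fail when the order of $q$ is odd. Let
$\RR=\Z[\zeta]/(q)$, with trace $\Tr:\RR\to\F_q$. It is the product of the
residue fields of the $\qq$; let $\RR_0\subset\RR$ be the product of their prime
fields. If all $\Tr_\qq(c)$ vanish, then $\Tr(\tau c)=0$ for all $\tau\in\RR_0$.
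Complex conjugation now moves every $\qq$, so $\RR_0$ contains odd elements
$\tau$ with $\tau^2=1$. If $q\not\equiv1\bmod p$, then $p\ge7$ and
$q\not\equiv-1\bmod p$.

\textbf{Case B.} Let $\mu=\zeta+\ov\zeta-2$. For $k\not\equiv0,\pm1$, take the
triple $(k+1,k-1,k)$ and $a=b=1$. Then
\[ \Xi-\ov\Xi=-(\zeta^{kq}+\zeta^{-kq})(\zeta-\ov\zeta)\mu^{q-2}. \]
This is prime to $q$. If $q\equiv1\bmod p$, then $\Tr_\qq$ is just reduction
modulo $\qq$, and we have a contradiction.

Otherwise take $\tau$ odd with $\tau^2=1$. The even element
$c=\tau(\zeta-\ov\zeta)\mu^{q-2}$ satisfies $\Tr(c\,\zeta^{j})=0$ for
$j\not\equiv0,\pm q$. By Fourier inversion, $c=\sum_{j\bmod p}c_j\zeta^j$ with
$c_j=p^{-1}\Tr(c\,\zeta^{-j})$ and $\sum c_j=0$. Hence
$c=c_q(\zeta^q+\zeta^{-q}-2)=c_q\mu^q$, that is,
$\tau(\zeta-\ov\zeta)=c_q\mu^2$. We square and use
$(\zeta-\ov\zeta)^2=\mu(\mu+4)$ to get
\[ c_q^2\mu^3-\mu-4=0\quad\hbox{in }\RR . \]
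The minimal polynomial of $\mu\in\RR$ has degree $(p-1)/2$, so this is
impossible for $p>7$. For $p=7$ the minimal polynomial is $X^3+7X^2+14X+7$. Its
quadratic term is non-zero, so this is impossible as well.

\textbf{Cases A and C.} Here $\ov\Xi=-\Xi$. For $i\not\equiv0,\pm1$, take the
triple $(i,-i,1)$. Then
$\alpha\beta(\alpha-\beta)=2\theta_i(\theta_1^2-\theta_i^2)$, and
$a\alpha+b\beta$ runs through all $\F_q$-linear combinations of $\theta_i$ and
$\theta_1$. Comparing coefficients, we obtain
\[ \Tr_\qq\bigl((\theta_1^2-\theta_i^2)\,\theta_i^{m+1}\theta_1^{q-3-m}\bigr)=0,
\qquad 0\le m\le q-3 . \]
The argument of the trace is prime to $q$, so this is absurd if
$q\equiv1\bmod p$. Otherwise we sum over the even $m$. The sum telescopes, and
$\Tr_\qq(\theta_i^q)=\Tr_\qq(\theta_i)$, so
\begin{equation}\label{orth}
\Tr_\qq(\gamma\,\theta_i)=0,\qquad
\gamma=\theta_1^{q-1}-1=\frac{\theta_q-\theta_1}{\theta_1}\in\RR .
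\end{equation}
This holds trivially for $i=\pm1$ too. The element $\gamma$ is an even unit of
$\RR$.

We need the fact that the elements
\[ c_i=\frac{1+\zeta^i}{1-\zeta^i}=\frac1p\sum_{k=1}^{p-1}(p-2k)\,\zeta^{ik} \]
span the odd part $\RR^-$ of $\RR$. Indeed, $\zeta$ generates a normal basis, and
the operator $p^{-1}\sum(p-2k)\sigma_k$ has determinant
$\prod_{\chi\ \mathrm{odd}}(-2B_{1,\chi})$ on the odd part. By the class number
formula \cite[Theorem 4.17]{Wa}, this is $\pm h_p^-$ up to powers of $2$ and $p$.
Note also that the trace form is non-degenerate on $\RR^-$.

In Case C we have $\theta_i=c_i$. So \eqref{orth} gives $\tau\gamma=0$ for every
odd $\tau\in\RR_0$, a contradiction.

In Case A we have $\theta_i=2\sigma_2(c_i)-c_i$. So \eqref{orth} gives
$\sigma_2(\tau\gamma)=2\tau\gamma$ for every odd $\tau\in\RR_0$. After extending
scalars to $\ov\F_q$, we can take for $\tau$ an eigenvector of $\Gal(\K/\Q)$. It
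is a unit, since this group permutes the $\qq$ transitively. Hence
$\sigma_2\gamma=\kappa\gamma$ for some $\kappa\in\ov\F_q$. As
$\gamma=2(\zeta-\zeta^q)/\bigl((1+\zeta^q)(1-\zeta)\bigr)$, this reads
\[ \zeta+\zeta^q+\zeta^{q+1}+\zeta^{2q}=\kappa\,(1+\zeta+\zeta^{2q}+\zeta^{2q+1}). \]
At most six distinct powers of $\zeta$ occur, and they are linearly independent
because $p\ge7$. But $\zeta^q$ occurs only once, since $q\not\equiv0,\pm1$. This
is the last contradiction.

\subsection{Conclusion of the Proofs}
We have proved Theorem \ref{second} under the hypotheses (H1) and (H2), which
follow from $q\nmid h^-_{pq}$. Since (H1) implies $q\nmid h_p^-$, Theorem
\ref{main} follows from Theorems \ref{second} and \ref{first}. \qed

\begin{remark}
The tables in \cite{Wa} give $h_{35}^-=1$, $h_{65}^-=64$, $h_{77}^-=1280$,
$h_{95}^-=107692$ and $h_{115}^-=44697909$. So Theorem \ref{main} applies for
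instance to $(p,q)=(7,5)$, $(13,5)$, $(11,7)$, $(19,5)$ and $(23,5)$.
\end{remark}

\begin{remark}\label{test}
By Lemma \ref{system}, the inequality \eqref{range} in Theorem \ref{main} may be
replaced by the condition that the $S_k$ with $k\not\equiv0,\pm q$ have no common
zero in $\F_q\setminus\{0,\pm1\}$. For example, on $\F_q^\times$ we have
$S_1(t)=(t^5-t^{-5})/6$ if $(p,q)=(5,7)$, and $S_1(t)=(t^7-t^{-7})/8$ if
$(p,q)=(7,11)$. Both vanish only at $\pm1$. So \eqref{SFC} has only trivial
solutions for these two pairs as well.
\end{remark}

\section{The Diagonal Case and Proof of Theorem \ref{diag}}
Let $q=p\ge7$ be regular, and consider a non-trivial solution of \eqref{SFC}.
The first step is Kummer's. Suppose that $p\nmid xy(x^2-y^2)$. By Lemmata
\ref{cft}(i) and \ref{pseudo}, $(x+\zeta y)/(x+\ov\zeta y)=\zeta^r\beta^p$ with
$\beta\in\K$. Here $\beta\equiv1\bmod(1-\zeta)$, so
\[ x+\zeta y\equiv\zeta^rx+\zeta^{r-1}y\bmod p . \]
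Any four distinct powers of $\zeta$ are linearly independent modulo $p$. This
forces $r\equiv1$ and $x\equiv y$, a contradiction. We are thus in one of the
Cases of Table 1, with $v(\epsilon)=n+1$ and $n\ge0$.

Let $F=\Q_p(\zeta)$. The \emph{level} of a principal unit $c\in F$ is
$(p-1)\,v(c-1)$. Principal units which are $p$-th powers have level greater than
$p$. We choose a curve $C$ of Fermat type over $\K$, a function $g$, and a disc
around $P_0=(0,1)$ containing a point $P$.

In Cases A and C we use \eqref{hyper}, the disc $v(s)>\frac p{2(p-1)}$, and its
point $P$ with $s(P)=\theta_1\epsilon$. Now $v(\theta_1)=\frac1{p-1}$ in Case A
and $v(\theta_1)=-\frac1{p-1}$ in Case C. The hypothesis of Proposition
\ref{divide} holds, because $p\geq7$ gives
\[ n+1-\frac1{p-1}-\frac p{2(p-1)}>n+\frac1{p-1}. \]
The unit $c=g(P)^{1/p^n}$ has level $p$ in Case A and $p-2$ in Case C.

In Case B we use
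\[ C:\ w^p=\frac{(1+\zeta s)(1+\zeta^3s)^3}{(1+\zeta^2s)^3(1+\zeta^4s)},\qquad
g=\frac{1+\zeta s}{1+\zeta^2s}, \]
which is of Fermat type by means of the forms $S+\zeta^iT$, $1\le i\le4$. The
logarithm of the right hand side of the equation of $C$ is
$\sum_{p\nmid j}(-1)^{j-1}\zeta^j(1-\zeta^j)^3s^j/j$. So the series for $w$
defines the disc $v(s)>\frac{p-3}{p-1}$. Its point $P$ with $s(P)=\epsilon$
satisfies the hypothesis of Proposition \ref{divide}, and $c=g(P)^{1/p^n}$ has
level $p$.

Let $\Omega$ be the maximal pro-$p$ extension of $\K$ unramified outside $p$. A
decomposition group above $p$ is all of $\Gal(\Omega/\K)$. Otherwise it would lie
in a normal subgroup of index $p$, whose fixed field would be an unramified
extension of $\K$. So a point defined over both $\Omega$ and $F$ is defined over
$\K$. This applies first to $P$, since $w(P)^p$ is a pseudo-unit by \eqref{quot}.
By Lemma \ref{type} it then applies to the point $Q\in J(F)$ with $p^nQ=P-P_0$
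given by Proposition \ref{divide}.

Thus $\delta_g(Q)$ is the class of a pseudo-unit $\alpha\in\K$ which has the
class of $c$ in $F$. By Lemma \ref{cft}(i) applied to $\alpha/\ov\alpha$, the
unit $c/\ov c$ is a power of $\zeta$ times a $p$-th power. Its level is therefore
$1$ or greater than $p$. But $c$ has odd level $p-2$ or $p$, so $c/\ov c$ has the
same level. This contradiction proves Theorem \ref{diag}. \qed

\section{The Equation over Totally Real Fields}
We prove Theorem \ref{real}. Replace $\K^+$, $\K$ and $\KL$ by their composita
with $\M$. Since $p$ is unramified in $\M$, the extension $\K/\M$ has degree
$p-1$ and is totally ramified above $p$. So the proof of Lemma \ref{pseudo}
applies. The field $\K$ is a CM field unramified at $q$, and the class numbers of
$\KL$ and $\K$ are prime to $q$. So (H1), (H2) and the conclusions of Lemma
\ref{cft}(i), (ii) hold.

The proof of Lemma \ref{system} does not use that $\mathrm{Fr}$ fixes $t$, and
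$\zeta,\dots,\zeta^{p-1}$ remain linearly independent over the field
$\OO_\M/(q)$. Lemma \ref{norootl} was proved over $\ov\F_q$. Hence the prime
element $q$ of $\OO_\M$ divides $xy(x^2-y^2)$. A non-trivial solution is thus in
one of the Cases of Table 1, with $\epsilon\in\M^\times$, and \eqref{qsq} follows
as before.

The decomposition group of $q$ in $\K/\M$ is generated by $\sigma_q^d$, so it
contains complex conjugation. The argument of \S\ref{seven} uses about
$\epsilon_0$ only that it is real and a unit at every $\qq$. It therefore
applies to the same curves, viewed over the new field $\K^+$, and gives a
contradiction. \qed

\end{document}
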